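\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs,hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{cor}[Thm]{Corollary}
\newtheorem{lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{deft}[Thm]{Definition}
\newtheorem{rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\tk}{\widetilde{\mathfrak k}}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ft}{\mathfrak t}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cU}{\mathcal U}
\newcommand{\sC}{\mathscr C}
\newcommand{\sD}{\mathscr D}
\newcommand{\sE}{\mathscr E}
\newcommand{\sF}{\mathscr F}
\newcommand{\sH}{\mathscr H}
\newcommand{\ot}{\otimes}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\ad}{ad}
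\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{The projective unitary dual of a current superalgebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\fk$ be any finite dimensional simple real Lie superalgebra with $\fk_1\neq\{0\}$ and let $A$ be any unital supercommutative real algebra. We classify the irreducible integrable projective unitary representations of $A\ot\fk$ in terms of those of $\fk$. They correspond to measures on the real spectrum of $A$ whose values are unitary lowest weights. Neeb and Yousofzadeh treated the case where $\fk$ is compact and $A$ is a Grassmann algebra, whose spectrum is a point. For compact $\fk$ we deduce that all these representations are finite dimensional, unless $\fk$ is $\su(m|1)$ or $\mathfrak c(n)$. These two families admit continuous tensor products.
\end{abstract}

\maketitle
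\tableofcontents

\section{Introduction}

Symmetries that vary from point to point are described by current algebras $A\ot\fk$, where $A$ is an algebra of functions. For a compact Lie algebra $\fk$ their projective unitary representations are very diverse, and one usually classifies them under a spectral condition such as norm continuity \cite{JN}. In the presence of supersymmetry a spectral condition comes for free, since $-i\pi([X,X])$ is bounded below for every odd $X$. One may therefore hope to find the entire projective unitary dual when $\fk$ is generated by its odd part.

Neeb and Yousofzadeh did this for a compact simple Lie superalgebra $\fk$ with $\fk_1\ne\{0\}$ and a Grassmann algebra $A=\Lambda_s(\R)$. They proved that the projective unitary representations of $A\ot\fk$ all come from $\fk$ \cite[Thms.~4.9, 4.10]{NY}. Their argument computes the $2$-cocycles of $A\ot\fk$ (see also \cite{NY2}) and then goes through the list of compact simple Lie superalgebras from \cite{AN}.

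Here we remove both restrictions. The simple Lie superalgebra $\fk$ need not be compact or carry an invariant form, and $A$ is arbitrary. For example, $A$ may be a polynomial algebra or the algebra of smooth functions on a supermanifold.

The first result, Theorem~\ref{radical}, is algebraic. Every projective unitary representation of $A\ot\fk$ on a pre-Hilbert superspace factors through $(A/R)\ot\fk$, where $R$ is the real radical of $A$. This contains the factorization theorem of \cite{NY} and completes the reduction to copies of $\fk$ whenever $\dim A<\infty$.

For infinite dimensional $A$ new representations appear. We consider those that are \emph{integrable}, meaning that each even element generates a unitary one-parameter group in the sense of Definition~\ref{def:rep}. This is automatic for representations of Lie supergroups with an exponential function. Let $\Gamma$ be the set of lowest weights of unitary modules of the universal central extension of $\fk$. The main result, Theorem~\ref{main}, is a bijection
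\[
\left\{\begin{array}{c}\text{irreducible integrable projective}\\ \text{unitary representations of }A\ot\fk\end{array}\right\}\Big/\!\sim
\quad\longleftrightarrow\quad
\left\{\begin{array}{c}\Gamma\text{-valued measures on}\\ \text{the real spectrum of }A\end{array}\right\}.
\]
The measures must integrate all elements of $A$, and Definition~\ref{def:weight} gives their meaning for general $A$. For the smooth functions on a supermanifold they are the compactly supported $\Gamma$-valued Borel measures on the underlying manifold. No continuity in $A$, energy condition or existence of weight vectors is assumed.

Finitely supported measures give tensor products of evaluation representations. These exhaust the dual for every $A$ precisely when $0$ is isolated in $\Gamma$. Theorem~\ref{compact} shows that, among the compact $\fk$, this fails exactly for $\su(m|1)$ and $\mathfrak c(n)$. For all other compact $\fk$, every irreducible integrable projective unitary representation of every $A\ot\fk$ is finite dimensional. The set $\Gamma$ itself belongs to the theory of $\fk$ (cf.\ \cite{Jak}); as in \cite{NY}, we do not recompute it. The hypothesis $\fk_1\neq\{0\}$ cannot be dropped, by \cite[Prop.~4.6]{NY}.

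Several ingredients have a history. Continuous tensor products go back to Vershik, Gelfand and Graev \cite{VGG}, among others. Unitary highest weight modules of loop algebras whose weight is a measure are due to Jakobsen and Kac \cite{JK1,JK2}, see also \cite{CP}. Our modules are of the same kind, and the main point of this paper is that there are no other irreducible representations. The use of the cone of odd squares to obtain lowest weights is due to Neeb and Salmasian \cite{NS} in finite dimensions. Working with the bottom spectral subspace of an energy operator, and the fact that semiboundedness excludes Kac--Moody cocycles, are familiar from Neeb's work on semibounded representations, e.g.\ \cite{Ne}. The principal new step is Proposition~\ref{exp}, which adjoins the bounded functions $e^{ia}$, $a\in A$, to the coefficients in any integrable representation.

Section~\ref{sec:prelim} fixes definitions and studies $\Gamma$. Section~\ref{sec:cocycles} determines which cocycles can occur. Section~\ref{sec:unitary} contains the classification and its application to compact $\fk$. The operator theory we need is in the appendix.

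\section{Preliminaries}\label{sec:prelim}

Throughout, $\fk$ is a finite dimensional simple real Lie superalgebra with $\fk_1\ne\{0\}$, and $A$ is a unital supercommutative associative real algebra. We write $ax=a\ot x$, so that $[ax,by]=(-1)^{|x||b|}ab[x,y]$. In a commutative algebra, $\Sigma$ denotes the set of sums of squares. It spans the algebra. The letter $C$ stands for positive constants.

\begin{deft}\label{def:rep}
Let $\g$ be a real Lie superalgebra. Put $X^*=-i^{|X|}X$ for homogeneous $X\in\g$ and extend $*$ antilinearly to $\g_\C$. Let $\sD\neq\{0\}$ be a pre-Hilbert superspace with completion $\sH$.

(i) A \emph{projective unitary representation} is an even linear map $\pi\colon\g\to\End(\sD)$ with
\[
\la\pi(X)u,v\ra=\la u,\pi(X^*)v\ra,\qquad [\pi(X),\pi(Y)]=\pi([X,Y])+i\omega(X,Y)\mathbf 1
\]
for an even real $2$-cocycle $\omega$. It is a \emph{unitary representation} if $\omega=0$.

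(ii) It is \emph{integrable} if, for every $X\in\g_0$, all powers of $i\pi(X)$ are essentially selfadjoint on $\sD$.

(iii) It is \emph{irreducible} if $0$ and $\mathbf 1$ are the only even orthogonal projections commuting with the closures of all $\pi(X)$, $X$ homogeneous. Two representations are \emph{equivalent} if, after a possible parity reversal, an even unitary operator intertwines these closures. In the projective case we also allow the addition of $i\varphi(X)\mathbf 1$ for an even linear functional $\varphi$.
\end{deft}

\begin{rem}
Let $(G,\g)$ be a Lie supergroup, possibly infinite dimensional, such that $G$ has an exponential function. In a unitary representation of $(G,\g)$, the action of $\g$ on the smooth vectors is integrable by Lemma~\ref{core}(i). If $\exp\g_0$ generates $G$, irreducible representations of $(G,\g)$ are irreducible in the above sense.
\end{rem}

In a unitary representation we have
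\begin{equation}\label{pos}
\la -i\pi([X,X])u,u\ra=2\|\pi(X)u\|^2\qquad(X\in\g_1).
\end{equation}
For $\dim\g<\infty$, let $\sC(\g)$ be the closed convex cone generated by the $[x,x]$, $x\in\g_1$. As in \cite{NY}, the \emph{unitary radical} is the ideal generated by $\sC(\g)\cap-\sC(\g)$ and by the odd $x$ with $[x,x]$ in this subspace.

Let $\tk$ be the universal central extension of $\fk$. It is finite dimensional and perfect, and all its central extensions split \cite{Neh}. Starting from $\tk$, divide by the unitary radical repeatedly until it vanishes, and call the result $\fl$.

\begin{lem}\label{factor}
If $A$ is commutative and purely even, every unitary representation $\pi$ of $A\ot\tk$ factors through $A\ot\fl$.
\end{lem}

\begin{proof}
Suppose $\pi$ factors through $A\ot\g$ for a quotient $\g$ of $\tk$. By \eqref{pos}, $-i\pi(pc)\ge0$ for $p\in\Sigma$ and $c\in\sC(\g)$. Hence the ideal $\{x:\pi(Ax)=0\}$ contains $\sC(\g)\cap-\sC(\g)$. By \eqref{pos} again, it contains the unitary radical. Now iterate.
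\end{proof}

If $\fl=\{0\}$, the results of Section~\ref{sec:unitary} hold trivially with $\Gamma=\{0\}$. So whenever we deal with $\fl$ we assume $\fl\neq\{0\}$. Then $\fl$ is a perfect central extension of $\fk$, so all its proper ideals are central. In particular $\fl_0=[\fl_1,\fl_1]$. The cone $\sC=\sC(\fl)$ is pointed with non-empty interior, and $[x,x]\ne0$ for $0\ne x\in\fl_1$.

We recall how this yields a root decomposition (cf.\ \cite{NS}). Let $h$ be an interior point of $\sC$. The set $\{x\in\fl_1:h-[x,x]\in\sC\}$ is a neighborhood of $0$ invariant under $e^{\R\ad h}$. It is bounded, as one sees by applying a functional that is strictly positive on $\sC\setminus\{0\}$. Thus $e^{\R\ad h}$ is bounded on $\fl_1$, hence on $\fl$, and $\ad h$ is semisimple with imaginary spectrum.

Choose a Cartan subalgebra $\ft$ of $\fl_0$ meeting the interior of $\sC$. It is nilpotent and spanned by such elements, hence abelian, and
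\[
\fl_\C=\bigoplus_{\alpha\in\ft^*}\fl^\alpha,\qquad \fl^\alpha=\{x:[y,x]=i\alpha(y)x\text{ for all }y\in\ft\},\qquad(\fl^\alpha)^*=\fl^{-\alpha}.
\]
Here $\fl^0=(\ft\oplus\ft_1)_\C$ with $\ft_1\subseteq\fl_1$. A \emph{root} is an $\alpha\ne0$ with $\fl^\alpha\ne\{0\}$, and \emph{root vectors} are taken homogeneous. The root vectors generate a non-central ideal, so they generate $\fl_\C$.

Fix $h\in\ft$ in the interior of $\sC$ on which no root vanishes, and put $\fl^\pm=\sum_{\pm\alpha(h)>0}\fl^\alpha$. For each $y\in\fl_0$ there is $C$ with $Ch\pm y\in\sC$. Expanding $(p+a)(Ch\pm y)+(p-a)(Ch\mp y)$ shows that, for purely even $A$, any unitary representation of $A\ot\fl$ satisfies
\begin{equation}\label{dom}
\pm i\pi(ay)\le -iC\pi(ph)\qquad\text{whenever } p+a,\ p-a\in\Sigma.
\end{equation}
One can always take $p=1+a^2$.

\begin{deft}
Let $\Gamma$ be the set of $\lambda\in\ft^*$ for which some unitary $\fl$-module contains a homogeneous vector $v\ne0$ with $\fl^-v=0$ and $yv=i\lambda(y)v$ for $y\in\ft$. Put $\Gamma_\infty=\{\lambda:\R_{\ge0}\lambda\subseteq\Gamma\}$. We call $\fk$ \emph{rigid} if $0$ is isolated in $\Gamma$.
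\end{deft}

Tensor products show that $\Gamma+\Gamma\subseteq\Gamma$. Every $\lambda\in\Gamma$ is non-negative on $\sC\cap\ft$, so $|\lambda|\le C\lambda(h)$.

\begin{lem}\label{gamma}
If $\fk$ is not rigid, then
\begin{itemize}
\item[(i)] $\ft_1=\{0\}$;
\item[(ii)] $\Gamma$ is closed and $\Gamma_\infty\ne\{0\}$;
\item[(iii)] $\Gamma$ contains a root.
\end{itemize}
\end{lem}

\begin{proof}
(i) Suppose $\ft_1\ne\{0\}$. The algebra $\fk$ has no complex structure. Otherwise the image of $\ft$, which is the centralizer of $h$ in $\fk_0$, would be a complex subspace and could not act with imaginary spectrum. So $\fk_\C$ is simple.

In Kac's list \cite{K1}, a maximal torus of the even part centralizes a non-zero odd element only for $\mathfrak{psq}(n)$, $n\ge3$, and for $H(n)$, $n\ge5$ odd. The second case is excluded, because a Cartan subalgebra of $H(n)_0$ contains a non-zero nilpotent element, with Hamiltonian $\xi_1\eta_1\xi_2\eta_2$. The universal central extension of $\mathfrak{psq}(n)$ is $\mathfrak{sq}(n)$ \cite[Prop.~4.4]{FK}. For $n\geq3$, products of traceless diagonal matrices span all diagonal matrices. Hence $\ft=[\ft_1,\ft_1]$.

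Let $v,w$ be lowest weight vectors of weight $\lambda$ in a unitary module. For a root vector $e\in\fl^+$ we have $\|ev\|^2=\la[e^*,e]v,v\ra\le C|\lambda|\|v\|^2$. Since $\fl$ is perfect and $[\ft,\ft_1]=0$, each $x\in\ft_1$ is a sum of brackets $[f^*,e]$ with root vectors $e,f\in\fl^+$. Therefore $|\la xv,w\ra|\le C|\lambda|\|v\|\|w\|$. Taking $w=xv$ and using \eqref{pos} gives $0\le\lambda([x,x])\le C|\lambda|^2$. These $[x,x]$ span $\ft$, so $|\lambda|\le C|\lambda|^2$ on $\Gamma$, and $\fk$ is rigid.

(ii) By (i), $\lambda\in\Gamma$ if and only if the invariant hermitian form on the Verma module of lowest weight $\lambda$ is positive semidefinite. Its entries are polynomials in $\lambda$, so $\Gamma$ is closed. Take $0\ne\lambda_n\to0$ in $\Gamma$ with $\lambda_n/|\lambda_n|\to\lambda$. Then $t\lambda=\lim\lfloor t/|\lambda_n|\rfloor\lambda_n\in\Gamma$ for $t\geq0$.

(iii) Let $v$ be an even lowest weight vector of weight $\lambda_n$. As $\lambda_n\ne0$, some root vector $e\in\fl^\alpha\subseteq\fl^+$ has $ev\ne0$. Choose it with $\alpha(h)$ minimal. Then $\fl^-ev\subseteq\C v$, so $\fl^-$ kills $ev\ot v-v\ot ev\neq0$. Thus $2\lambda_n+\alpha\in\Gamma$. Let $n\to\infty$ along a subsequence on which $\alpha$ is constant.
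\end{proof}

\section{Cocycles of current superalgebras}\label{sec:cocycles}

We shall not need to know all cocycles of $A\ot\fk$. We only use that an invariant bilinear map $\beta$ on the perfect algebra $\fk$ is supersymmetric:
\begin{equation}\label{sym}
\beta([x,y],z)=-(-1)^{|y||z|}\beta([x,z],y)=(-1)^{(|x|+|y|)|z|}\beta(z,[x,y]).
\end{equation}
The \emph{real radical} $R$ of $A$ is the smallest ideal containing $A_1$ such that $\sum a_j^2=0$ in $A/R$ forces all $a_j=0$. If $\dim A<\infty$, then $A/R\cong\R^n$. For $A=\Lambda_s(\R)$, $R$ is the augmentation ideal.

\begin{Thm}\label{radical}
Let $q\colon\widehat\g\to A\ot\fk$ be a central extension. Every unitary representation $\pi$ of $\widehat\g$ vanishes on $[q^{-1}(R\ot\fk),\widehat\g]$. It therefore factors through a central extension of $(A/R)\ot\fk$.
\end{Thm}

\begin{proof}
Let $\mathfrak n$ be the ideal of those $X\in A\ot\fk$ with $\pi([q^{-1}(X),\widehat\g])=0$. As $\fk$ is perfect, $J=\{a:a\fk\subseteq\mathfrak n\}$ is a graded ideal of $A$, and $\pi$ factors through a central extension of $(A/J)\ot\fk$. So we may assume $J=0$ and must prove $R=0$.

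For homogeneous $a\neq0$ the ideal $\{x:ax\in\mathfrak n\}$ of $\fk$ is then proper, hence zero. Writing $\widehat X$ for a homogeneous lift of $X$, we get
\begin{equation}\label{nonzero}
\pi(\widehat{ax})\ne0\quad\text{for all non-zero homogeneous }a\in A,\ x\in\fk.
\end{equation}

Let $\theta\in A_1$. Choose $x\in\fk_1$ with $[x,x]\ne0$, and put $D=\ad\widehat{1x}$ and $u=\widehat{\theta x}$. Then $[u,Du]$ is central because $\theta^2=0$, and $D^2u$ is central because $[x,[x,x]]=0$. Hence
\[
0=D[u,Du]=[Du,Du],
\]
and $\pi(Du)=0$ by \eqref{pos}. As $Du$ lifts $-\theta[x,x]$, \eqref{nonzero} gives $\theta=0$.

Now suppose $\sum a_j^2=0$. The map $\beta(x,y)=\sum_j[\widehat{a_jx},\widehat{a_jy}]$ has central values, so it is invariant by the Jacobi identity. It is skew-supersymmetric by definition and supersymmetric by \eqref{sym}, hence zero. For odd $x$, \eqref{pos} gives $\pi(\widehat{a_jx})=0$. So all $a_j$ vanish.
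\end{proof}

Next we show that integrability excludes all cocycles of Kac--Moody type.

\begin{Thm}\label{lift}
Let $\pi$ be an integrable projective unitary representation of $A\ot\fk$. There is a unique unitary representation of $(A/R)\ot\fl$ whose pullback to $A\ot\tk$ differs from that of $\pi$ by scalar operators.
\end{Thm}

\begin{proof}
By Theorem~\ref{radical}, $\pi$ is scalar on $R\ot\fk=[R\ot\fk,1\ot\fk]$. After subtracting a linear functional we may assume $R=0$.

Let $a,b\in A$ and let $y$ be a finite sum of squares of elements of $\fk_1$. For $s\in\Sigma$ the element $sy$ is a sum of squares of odd elements, so $-i\pi(sy)$ is bounded below. Let $p$ be either $2+a^2+b^2$ or $2+a^2+b^2+a$. Then $p\pm b\in\Sigma$. Lemma~\ref{comm} thus applies to $N=C-i\pi(py)$ and $Z=-i\pi(by)$, and gives $\omega(py,by)=0$. Subtracting the two cases yields $\omega(ay,by)=0$. These $y$ fill a set with interior points, so this holds for all $y\in\fk_0$.

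Consider the even form $\beta(x,y)=\omega(ax,by)-\omega(1x,aby)$ on $\fk$. In the cocycle identity
\[
\omega([1z,X],Y)+(-1)^{|z||X|}\omega(X,[1z,Y])=\omega(1z,[X,Y])
\]
the right side is the same for $(X,Y)=(ax,by)$ and $(1x,aby)$. So $\beta$ is invariant, hence supersymmetric. Since $\beta(y,y)=0$ on $\fk_0$, its radical contains $\fk_0$, and $\beta=0$ by simplicity.

Thus $\omega(ax,by)=\omega_{ab}(x,y)$, where $\omega_a(x,y)=\omega(1x,ay)$ is a $2$-cocycle of $\fk$. There is a unique functional $\varphi_a$ on $\tk$ with $\varphi_a([\tilde x,\tilde y])=\omega_a(x,y)$ for lifts $\tilde x,\tilde y$ of $x,y$. It is linear in $a$, and $a\tilde x\mapsto\pi(ax)+i\varphi_a(\tilde x)\mathbf 1$ is a unitary representation of $A\ot\tk$. Now apply Lemma~\ref{factor}. Uniqueness holds because $A\ot\tk$ is perfect.
\end{proof}

\section{Unitary representations}\label{sec:unitary}

In view of Theorem~\ref{lift}, we assume in this section that $A$ is purely even, unless stated otherwise.

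\subsection{Smooth vectors}

Let $\pi$ be an integrable unitary representation of $A\ot\fl$. Write $N(a)$ for the selfadjoint closure of $-i\pi(ah)$, and put
\[
H=N(1),\qquad U_a=e^{iN(a)},\qquad \sE=\bigcap_{p\in\Sigma}\sD^\infty(N(p)).
\]
The space $\sE$ is complete for the seminorms $\|(1+N(p))^nu\|$, $p\in\Sigma$, $n\geq0$.

\begin{lem}\label{smooth}
The $N(a)$ commute strongly and $U_aU_b=U_{a+b}$. The space $\sD$ is dense in $\sE$, and $\pi$ extends to a unitary representation by continuous operators on $\sE$.
\end{lem}

\begin{proof}
Let $M=1+N(1+a^2+b^2)$. By \eqref{dom} and Lemma~\ref{comm}, we have $N(a)=K_aM$ and $N(b)=K_bM$ on $\sD$, with bounded selfadjoint $K_a,K_b$ commuting with $M$. They commute with each other because $[K_a,K_b]$ vanishes on the dense space $M^2\sD$. This proves the first assertion.

Consequently $0\le N(p)\le N(p+p')$ in the joint spectral calculus for $p,p'\in\Sigma$, so the seminorms form a directed family. As $\sD$ is a core for each $(1+N(p))^n$, it is dense in $\sE$.

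For $x\in\fl_1$, \eqref{pos} gives $\|\pi(ax)u\|^2\le C\la N(a^2)u,u\ra$. Together with
\begin{equation}\label{shift}
[N(b),\pi(ax)]=\alpha(h)\pi(abx)\qquad(x\in\fl^\alpha)
\end{equation}
this shows that odd elements act continuously. They generate $A\ot\fl$.
\end{proof}

The extension does not change the closures of the $\pi(X)$. Any bounded operator commuting with all $U_b$ preserves $\sE$. The $U_b$ preserve the seminorms, and for $u\in\sE$ the map $b\mapsto U_bu\in\sE$ is smooth on finite dimensional subspaces of $A$.

\subsection{Exponential currents}

A \emph{field} is a map $Z$ from $A$ to the operators on $\sE$ whose range is equicontinuous. Two fields are \emph{local} if $[Y(b),Z(b')]$ depends only on $b+b'$. In that case $[Y,Z](b):=[Y(b),Z(0)]$ is again a field. For a root vector $x\in\fl^\alpha$ and $r=\alpha(h)$ we define fields
\[
x_a(b)=U_{b/r}\,\pi(ax)\,U_{-b/r},\qquad x(b)=x_1(b).
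\]
By \eqref{shift},
\begin{equation}\label{der}
[N(c),x_a(b)]=r\,x_{ac}(b),\qquad \tfrac{d}{d\tau}x_a(b+\tau c)=i\,x_{ac}(b+\tau c).
\end{equation}
So $x(b)$ has the Taylor series that one expects of $\pi(e^{ib}x)$. This series need not converge, and we obtain the commutation relations from differential equations instead.

\begin{lem}\label{local}
For root vectors $x\in\fl^\alpha$, $y\in\fl^\beta$, the fields $x(\cdot)$ and $y(\cdot)$ are local.
\end{lem}

\begin{proof}
Let $r=\alpha(h)$ and $s=\beta(h)$. Define $F_w$ linearly in $w\in A\ot A$ by $F_{a\ot a'}(b,b')=[x_a(b),y_{a'}(b')]$, and put $F=F_{1\ot1}$. Write
\[
\delta(c)=rc\ot1+s\ot c,\qquad \Delta c=c\ot1-1\ot c,\qquad D_c=\ad N(c),
\]
and let $m$ be the multiplication of $A$. Then
\begin{gather}
F_w(0,0)=\pi(m(w)[x,y]),\qquad D_cF_w=F_{\delta(c)w},\label{F1}\\
\tfrac d{d\tau}F_w(\tau b,\tau b')=iF_{(b\ot1+1\ot b')w}(\tau b,\tau b'),\label{F2}\\
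U_cF(b,b')U_{-c}=F(b+rc,b'+sc).\label{F3}
\end{gather}

Fix $b,c\in A$. Let $P$ be the spectral projection of $N(p)$ for $[0,k]$, where $p\in\Sigma$. By equicontinuity and \eqref{dom}, we can choose $p$ so that, for every $k$, any prescribed finite set of operators $N(a)P$ and $PF_w(\cdot,\cdot)P$ is bounded, uniformly in the arguments. We do this for the finitely many $a,w$ occurring below and for one further derivative. Then the functions $g$ below are $C^2$ with values in $B(P\sH)$, and the $D_a$ that occur are commuting bounded operators on this Banach space. As $k\to\infty$, $P\to\mathbf 1$ pointwise on $\sE$.

\smallskip
\noindent\textbf{Case 1: $r+s\ne0$.} Let $g(\tau)=PF(\tau b,-\tau b)P$. In $A\ot A$ we have
\[
rs(\Delta b)^2=(r+s)\delta(b^2)-\delta(b)^2.
\]
By \eqref{F1} and \eqref{F2}, $g''=\Theta g$ for a polynomial $\Theta$ in $D_b,D_{b^2}$. Since $m(\Delta b)=0$, we have $g'(0)=g''(0)=0$. The constant function $g(0)$ solves the same initial value problem, so $g$ is constant. Hence $F(b,-b)=F(0,0)$, and \eqref{F3} gives
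\[
F(b+rc,-b+sc)=F(rc,sc).
\]
Every pair of arguments has this form, with $c$ determined by their sum.

\smallskip
\noindent\textbf{Case 2: $r+s=0$.} Now $\delta=r\Delta$. Let $g(\tau)=PF(\tau b,0)P$. The identity
\[
2(b\ot1)(\Delta c)^2=2\Delta c\,\Delta(bc)-\Delta b\,\Delta(c^2)+\Delta b\,(\Delta c)^2
\]
gives $D_c^2g'=\Theta g$ for a polynomial $\Theta$ in $D_b,D_c,D_{bc},D_{c^2}$. Let $P_1,P_2$ be spectral projections of $N(c)|_{P\sH}$ for disjoint closed intervals. The space $P_1B(P\sH)P_2$ is $\Theta$-invariant, and $D_c$ is invertible on it by the Sylvester--Rosenblum theorem. So $P_1gP_2$ solves a homogeneous linear first order equation. It vanishes at $0$, because $[h,[x,y]]=0$ implies that $g(0)$ commutes with $N(c)$. Therefore $P_1gP_2=0$ for all such pairs, and $g(1)$ commutes with $N(c)$. Letting $k\to\infty$, we see that $F(b,0)$ commutes with $U_c$. By \eqref{F3}, $F(b+rc,-rc)=F(b,0)$.
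\end{proof}

The next lemma is modelled on Dong's lemma for vertex algebras \cite{K3}.

\begin{lem}\label{dong}
If the homogeneous fields $X,Y,Z$ are pairwise local, then $[X,Y]$ and $Z$ are local.
\end{lem}

\begin{proof}
Fix $c\in A$ and put $f(b)=[[X,Y](b),Z(c-b)]$. By the Jacobi identity,
\[
f(b+b')=[X(b),[Y,Z](c-b)]-(-1)^{|X||Y|}[Y(b'),[X,Z](c-b')].
\]
The right side is a function of $b$ plus a function of $b'$, so $f-f(0)$ is additive. Its matrix coefficients are bounded, hence zero.
\end{proof}

Let $B_\C$ be the group algebra of $(A,+)$, with basis written $e^{ib}$, $b\in A$. Let $B$ be its real form for the conjugation $e^{ib}\mapsto e^{-ib}$. It is spanned by the elements $\cos b$ and $\sin b$. From $2\pm2\cos b=(1\pm\cos b)^2+\sin^2b$ and its analog for $\sin b$ we get
\begin{equation}\label{arch}
\text{for each } f\in B \text{ there is } C \text{ with } C\pm f\in\Sigma.
\end{equation}

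\begin{Pro}\label{exp}
There is a unique unitary representation $\sigma$ of $B\ot\fl$ by continuous operators on $\sE$ with $\sigma(1x)=\pi(1x)$ and
\begin{equation}\label{cov}
U_c\,\sigma(fx)\,U_{-c}=\sigma(e^{i\alpha(h)c}fx)\qquad(x\in\fl^\alpha,\ \alpha\in\ft^*).
\end{equation}
For $u\in\sE$ and $x\in\fl$, the map $t\mapsto\sigma(e^{i\sum t_ja_j}x)u$ is smooth on $\R^n$, and
\begin{equation}\label{moments}
\partial_{t_1}\cdots\partial_{t_n}\big|_{t=0}\,\sigma(e^{i\sum t_ja_j}x)u=i^n\pi(a_1\cdots a_nx)u.
\end{equation}
\end{Pro}

\begin{proof}
By Lemmas~\ref{local} and \ref{dong}, the fields $x(\cdot)$ generate a complex Lie superalgebra $\fm$ of mutually local fields. It is the sum of the spaces
\[
\fm_r=\{Z\in\fm:U_cZ(b)U_{-c}=Z(b+rc)\text{ for all }b,c\}.
\]
Evaluation at $0$ is a homomorphism of $\fm$ onto $\pi(1\ot\fl_\C)$. It sends $\fm_r$ to the $r$-eigenspace of $\ad H$, and it is injective on $\fm_r$ for $r\ne0$. Thus any $Z\in\fm$ with $[H,Z(0)]=0$ has weight $r=0$. If moreover $Z(0)=0$, then each $[Z,x(\cdot)]$ has non-zero weight and vanishes at $0$, so it is zero. Hence evaluation is a central extension.

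Therefore $\tk\to\pi(1\ot\fl_\C)$ lifts to a homomorphism $\psi\colon\tk_\C\to\fm$. The preimage of $\fl^0$ is mapped to fields of weight zero. For a root vector $x\in\fl^\alpha$, choose lifts $h',x'$ of $h,x$ and put $\tilde x=(i\alpha(h))^{-1}[h',x']$. This lift of $x$ does not depend on the choices. The field
\[
\psi(\tilde x)=(i\alpha(h))^{-1}[\psi(h'),x(\cdot)]
\]
has the same weight and the same value at $0$ as $x(\cdot)$, so it equals $x(\cdot)$.

By locality, $\sigma(e^{ib}z):=\psi(z)(b)$ defines a representation of $B_\C\ot_\C\tk_\C$. The $\tilde x$ generate $\tk_\C$ modulo its center, hence generate this perfect algebra. The formal adjoint of $x(b)$ is $x^*(-b)$, so $\sigma$ is unitary on $B\ot\tk$. By Lemma~\ref{factor} it factors through $B\ot\fl$. It satisfies \eqref{cov}, which determines it on root vectors and so proves uniqueness.

The last assertion holds for root vectors by \eqref{der}. The set of $x$ for which it holds is an ideal, as one sees by taking brackets with $\pi(1\ot\fl)$.
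\end{proof}

\subsection{Lowest weight modules}

Give $\Omega=\R^A$ the product $\sigma$-algebra and write $\hat a$, $a\in A$, for the coordinate functions. For a $\ft^*$-valued measure $\Lambda$ on $\Omega$, put $\Lambda_y=\Lambda(\cdot)(y)$ and $\mu=\Lambda_h$.

\begin{deft}\label{def:weight}
Let $A$ be any unital supercommutative algebra. A \emph{weight measure} of $A$ is a countably additive $\ft^*$-valued measure $\Lambda$ on $\Omega$ such that
\begin{itemize}
\item[(a)] $\Lambda(S)\in\Gamma$ for every measurable set $S$;
\item[(b)] all $\hat a$ are $\mu$-integrable, and $a\mapsto\hat a$ is a unital algebra homomorphism into the measurable functions modulo $\mu$-null functions.
\end{itemize}
\end{deft}

By (a), $\mu$ is a finite positive measure and $|\Lambda|\le C\mu$. The homomorphism in (b) kills $R$, so $A$ and $A/R$ have the same weight measures.

\begin{rem}
(i) If $A$ is countably generated, then (b) amounts to countably many relations between the coordinates of the generators. So weight measures are the $\Gamma$-valued Borel measures on the set $\Hom(A,\R)$ of characters that integrate all elements of $A$.

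(ii) Let $A$ be the algebra of smooth functions on a second countable supermanifold with body $M$, so that $A/R=C^\infty(M)$. For $y\in\sC\cap\ft$, the functional $a\mapsto\int\hat a\,d\Lambda_y$ on $C^\infty(M)$ is positive, hence given by a compactly supported measure on $M$. Compactly supported measures on $\R^n$ are determined by their moments, so $\Lambda_y$ is the image of this measure in $\Omega$. Thus weight measures are the compactly supported $\Gamma$-valued Borel measures on $M$.
\end{rem}

\begin{lem}\label{atoms}
The weight measures are exactly the measures satisfying {\rm(b)} of the form
\[
\Lambda=\sum_j\lambda_j\delta_{\chi_j}+\Lambda^c.
\]
Here the $\chi_j$ are distinct characters of $A$, the $\lambda_j\in\Gamma\setminus\{0\}$ satisfy $\sum|\lambda_j|<\infty$, and $\Lambda^c$ is atomless with values in $\Gamma_\infty$. If $\fk$ is rigid, the sum is finite and $\Lambda^c=0$.
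\end{lem}

\begin{proof}
On an atom of $\mu$ each $\hat a$ is almost everywhere constant, and these constants form a character. This gives the decomposition with $\Lambda^c$ atomless and $\Gamma$-valued. By Lyapunov's theorem the range of $\Lambda^c$ is convex. As it contains $0$ and $\Gamma$ is a semigroup, it lies in $\Gamma_\infty$. The last assertion is clear. The converse holds because $\Gamma$ is a semigroup, which is closed in the non-rigid case by Lemma~\ref{gamma}.
\end{proof}

For the moment let $\Lambda$ be any $\ft^*$-valued measure with $|\Lambda|\le C\mu$, and consider the Fr\'echet algebra $\cA=\bigcap_{q<\infty}L^q(\mu,\R)$. Let $W$ be a Hilbert superspace with a unitary action of $\cA\ot(\ft\oplus\ft_1)$ such that
\begin{equation}\label{scalar}
(fy)v=i\Big(\int f\,d\Lambda_y\Big)v\qquad(y\in\ft,\ v\in W).
\end{equation}
By \eqref{pos},
\begin{equation}\label{cliff}
2\|(fx)v\|^2=\|v\|^2\int f^2\,d\Lambda_{[x,x]}\qquad(x\in\ft_1).
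\end{equation}
Let $\cA\ot\fl^-$ act on $W$ by zero, and let $I(W)$ be the induced $\cA\ot\fl$-module. It has a unique invariant hermitian form extending the scalar product of $W$. The form is computed by commuting factors from $\cA\ot\fl^-$ to the right and factors from $\cA\ot\fl^+$ to the left. Hence, for $v,w\in W$,
\begin{equation}\label{cont}
\la(f_1x_1)\cdots(f_nx_n)v,w\ra\ \text{ is continuous in }(f_1,\dots,f_n)\in\cA^n.
\end{equation}

Now let $\Lambda$ be a weight measure. There is an irreducible $W=W_\Lambda$ satisfying \eqref{scalar}, and it is unique up to parity. Indeed, if $\ft_1=\{0\}$, then $W=\C$. Otherwise $\cA\cong\R^n$ by Lemmas~\ref{gamma} and \ref{atoms}, and $W$ is the irreducible graded module of a finite dimensional Clifford algebra (see \cite{CCTV} or \cite[Appendix]{NY}). Let $L(\Lambda)$ be the quotient of $I(W_\Lambda)$ by the radical of the form, and let $\pi_\Lambda(ax)$ be the action of $\hat ax$ on it.

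\begin{Pro}\label{model}
For every weight measure $\Lambda$, the form on $L(\Lambda)$ is positive definite, and $\pi_\Lambda$ is an irreducible integrable unitary representation of $A\ot\fl$. On $L(\Lambda)$, the operator $\sigma(e^{ib}x)$ is the action of $e^{i\hat b}x$.
\end{Pro}

\begin{proof}
\textbf{Step 1: Positivity.} Simple functions are dense in $\cA$. By \eqref{cont} it suffices to consider the subalgebra $\fl^n$ given by a partition $S_1,\dots,S_n$ of $\Omega$. If $\ft_1\neq\{0\}$, we take the partition into atoms. A tensor product of unitary modules with lowest weights $\Lambda(S_j)$ is a unitary $\fl^n$-module. Up to parity it contains a copy of $W_\Lambda$ killed by $(\fl^-)^n$. Hence the form is positive semidefinite on $\cU(\fl^n)W_\Lambda$.

\smallskip
\noindent\textbf{Step 2: Bounded coefficients.} Let $T$ be the action of $iX$, where $X\in L^\infty(\mu)\ot\fl_0$. The operator $H$ is diagonalizable on $L(\Lambda)$, and $T$ changes its eigenvalues by at most $d=\max\alpha(h)$. By \eqref{dom}, $\pm T\le CH$. So $\|Tu\|\le C(E+d)\|u\|$ if $u$ only involves eigenvalues $\le E$. Therefore every vector is analytic for $T$. By Lemma~\ref{core}(ii), all powers of the restriction of $T$ to any invariant subspace are essentially selfadjoint in its closure.

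\smallskip
\noindent\textbf{Step 3: Integrability.} By Step 2 we may assume $\dim\cA=\infty$, so $W_\Lambda=\C v$ with $\|v\|=1$. Let $T$ be the action of $iX$, $X\in\cA\ot\fl_0$. Choose sets $S_k\uparrow\Omega$ on which the coefficients of $X$ are bounded. Write $T=T_k+T_k'$, where $T_k$ is the action of $i1_{S_k}X$. Put $L_k=\cU(L^\infty(S_k)\ot\fl_\C)v$. By \eqref{cont}, $\bigcup L_k$ is dense, and $\|(T_k')^jv\|\to0$ for each $j\ge1$.

Let $w=zv\in L_k$ with $z\in\cU(L^\infty(S_k)\ot\fl_\C)$. Then
\[
z^*zv\in\|w\|^2v+(L^\infty(S_k)\ot\fl^+)L_k .
\]
Since $T_k'$ commutes with $L^\infty(S_k)\ot\fl$, it follows that
\[
\|(T_k')^jw\|=\|w\|\,\|(T_k')^jv\|.
\]
Fix $n\geq1$ and $u\in L_m$. By Step 2 there are $w_k\in L_k$, $k\ge m$, with $(T_k^n\pm i)w_k\to u$. For $0\le j\le n$, the norms $\|T_k^jw_k\|\le\|(T_k^n\pm i)w_k\|$ remain bounded. The binomial formula now gives $(T^n\pm i)w_k\to u$. So $T^n$ is essentially selfadjoint.

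\smallskip
\noindent\textbf{Step 4: Irreducibility.} The automorphism $fx\mapsto e^{i\alpha(h)\hat b}fx$, $x\in\fl^\alpha$, is implemented on $L(\Lambda)$ by a unitary operator acting on $W_\Lambda$ as $\exp(i\int\hat b\,d\mu)$. Replacing $b$ by $tb$ and differentiating with the help of \eqref{cont}, we see that this operator is $U_b$. This identifies $\sigma$ on root vectors, and hence everywhere.

The image of $B$ is dense in $\cA$. Indeed, an integrable function that annihilates all $e^{i\hat b}$ vanishes, by uniqueness of the Fourier transforms of the finite dimensional marginals. So $\sigma(\cU(B\ot\fl))W_\Lambda$ is dense.

An even projection commuting with the closures of the $\pi_\Lambda(X)$ commutes with the $U_b$. It thus preserves $\sE$ and commutes with $\sigma$. It also preserves $W_\Lambda$, the lowest eigenspace of $H$, and restricts there to $0$ or $\mathbf 1$. Hence it is $0$ or $\mathbf 1$.
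\end{proof}

\subsection{The classification}

The kernel $\mathfrak z$ of $\fl\to\fk$ lies in $\ft$, so $A\ot\mathfrak z$ acts on $L(\Lambda)$ by scalars. Thus $\pi_\Lambda$ is also a projective representation of $A\ot\fk$.

\begin{Thm}\label{main}
Let $\fk$ be a finite dimensional simple real Lie superalgebra with $\fk_1\ne\{0\}$, and let $A$ be any unital supercommutative real algebra. Then $\Lambda\mapsto\pi_\Lambda$ is a bijection from the weight measures of $A$ onto the equivalence classes of irreducible integrable projective unitary representations of $A\ot\fk$.
\end{Thm}

\begin{proof}
By Theorem~\ref{lift} we may assume that $A$ is purely even and work with unitary representations of $A\ot\fl$. A projective equivalence between two of these identifies their spaces $\sE$. Its functional $\varphi$ then vanishes on brackets, so $\varphi=0$. Let $\pi$ be an irreducible integrable unitary representation of $A\ot\fl$, with $\sigma$ as in Proposition~\ref{exp}.

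\smallskip
\noindent\textbf{Step 1.} \emph{A non-zero graded subspace $\sF\subseteq\sE$ invariant under $\sigma$ and all $U_b$ is dense in $\sH$.}

The projection $P$ onto $\overline\sF$ commutes with the $U_b$, so it preserves $\sE$. The space $(\mathbf 1-P)\sE=\sE\cap\sF^\perp$ is $\sigma$-invariant, and so is its orthogonal complement $P\sE$ in $\sE$. Thus $P$ commutes with $\sigma$, and with $\pi$ by \eqref{moments}. Hence $P=\mathbf 1$.

\smallskip
\noindent\textbf{Step 2.} \emph{Ground states.}

Let $E\ge0$ be the minimum of the spectrum of $H$, and let $0<\varepsilon<|\alpha(h)|$ for all roots $\alpha$. Let $W\neq\{0\}$ be the spectral subspace of $H$ for $[E,E+\varepsilon]$. Then $V=W\cap\sE$ is dense in $W$. For $x\in\fl^\alpha$, the relation $[H,\sigma(fx)]=\alpha(h)\sigma(fx)$ integrates on $\sE$ to
\[
e^{itH}\sigma(fx)e^{-itH}=e^{it\alpha(h)}\sigma(fx).
\]
So $\sigma(fx)$ shifts spectral supports by $\alpha(h)$. Hence $B\ot\fl^-$ kills $V$, and $B\ot\fl^0$ preserves it. By \eqref{dom}, \eqref{arch} and \eqref{pos}, the latter action extends to an action on $W$ by bounded operators. By \eqref{cov} it commutes with the $U_b$.

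Let $Q$ be an even projection on $W$ commuting with $B\ot\fl^0$ and with all $U_b$. It preserves $V$. The space $\sigma(\cU(B\ot\fl))QV$ is $U_b$-invariant, and by the Poincar\'e--Birkhoff--Witt theorem it is orthogonal to $(\mathbf 1-Q)V$. Step 1 gives $Q\in\{0,\mathbf 1\}$.

This applies to the spectral projections of $i\sigma(fy)|_W$ for $y\in\ft$. Therefore $\sigma(fy)|_W=i\ell_y(f)\mathbf 1$ for linear functionals $\ell_y$ on $B$. By \eqref{moments}, the $N(a)$ are scalar on $W$ as well. Consequently $W=V=\ker(H-E)$, and $W$ is an irreducible $B\ot\fl^0$-module.

\smallskip
\noindent\textbf{Step 3.} \emph{The measure.}

For $y\in\sC\cap\ft$, the functional $\ell_y$ is non-negative on squares. So $b\mapsto\ell_y(e^{ib})$ is positive definite on $A$, and it is smooth on finite dimensional subspaces. By the theorems of Bochner and Kolmogorov, there is a unique finite positive measure $\Lambda_y$ on $\Omega$ with
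\[
\int e^{i\sum t_j\hat a_j}\,d\Lambda_y=\ell_y(e^{i\sum t_ja_j})
\]
for all finite families $(a_j)$. By uniqueness, $y\mapsto\Lambda_y$ extends linearly to $\ft$. This defines a $\ft^*$-valued measure $\Lambda$ with $|\Lambda|\le C\mu$.

Smoothness implies that all moments exist, and by \eqref{moments}
\[
N(a_1\cdots a_n)|_W=\Big(\int\hat a_1\cdots\hat a_n\,d\mu\Big)\mathbf 1.
\]
So any real polynomial relation $F(a_1,\dots,a_n)=0$ in $A$ gives $\int F(\hat a_1,\dots,\hat a_n)^2d\mu=0$. This proves (b) in Definition~\ref{def:weight}.

As before, $e^{ib}\mapsto e^{i\hat b}$ defines a homomorphism $B\to\cA$ with dense image. Formulas \eqref{scalar} and \eqref{cliff} hold for $f\in B$, so the action on $W$ extends continuously to $\cA\ot\fl^0$. On the vectors of $I(W)$ obtained from $W$ by applying $\cU(B\ot\fl)$, the invariant form agrees with the scalar product in $\sH$, since both are computed by the same commutations. By \eqref{cont}, the form is positive semidefinite on all of $I(W)$. Letting $\fl$ act on the unitary quotient through $x\mapsto1_Sx$, we obtain $\Lambda(S)\in\Gamma$. So $\Lambda$ is a weight measure, and $W\cong W_\Lambda$ up to parity.

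\smallskip
\noindent\textbf{Step 4.} \emph{Equivalence with $\pi_\Lambda$.}

By Step 1, $\sF=\sigma(\cU(B\ot\fl))W$ is dense in $\sH$. By Step 3, its natural map to $L(\Lambda)$ is isometric with dense range. It extends to a unitary operator intertwining the $U_b$. This operator therefore intertwines the $N(b)$ and identifies the spaces $\sE$.

It also intertwines the actions of $1\ot\fl$ on $\sF$. By Lemma~\ref{core}(i), $\sF$ is dense in $\sE$, so the same holds on $\sE$. Since $1\ot\fl$ and $A\ot h$ generate $A\ot\fl$, we conclude that $\pi\cong\pi_\Lambda$.

Finally, the measure of Step 3 depends only on the equivalence class of $\pi$. For $\pi=\pi_\Lambda$ it equals $\Lambda$ by Proposition~\ref{model}. This proves injectivity.
\end{proof}

A representation is of \emph{evaluation type} if it factors through a homomorphism $(\chi_1,\dots,\chi_n)\colon A\to\R^n$. For $\pi_\Lambda$ this means that $\Lambda$ is a finite sum $\sum\lambda_j\delta_{\chi_j}$. Then $L(\Lambda)$ is an irreducible summand of the tensor product of the $\fl$-modules with lowest weights $\lambda_j$, evaluated at the $\chi_j$. If $\ft_1=\{0\}$, it is the whole tensor product.

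\begin{cor}\label{dich}
The following are equivalent:
\begin{itemize}
\item[(i)] $\fk$ is rigid.
\item[(ii)] For every unital supercommutative $A$, all irreducible integrable projective unitary representations of $A\ot\fk$ are of evaluation type.
\item[(iii)] The same holds for $A=\R[t]$.
\end{itemize}
In particular, rigidity does not depend on the choice of $\ft$ and $h$.
\end{cor}

\begin{proof}
Theorem~\ref{main} and Lemma~\ref{atoms} show that (i) implies (ii), which implies (iii). If $\fk$ is not rigid, take $0\ne\lambda\in\Gamma_\infty$ (Lemma~\ref{gamma}). Then $\lambda$ times Lebesgue measure on $[0,1]$ is a weight measure of $\R[t]$, so (iii) fails.
\end{proof}

\subsection{Compact simple Lie superalgebras}

By \cite[Thm.~2.3]{AN}, the compact simple Lie superalgebras with non-zero odd part are $\su(m|n)$ with $m>n$, $\mathfrak{psu}(n|n)$, $\mathfrak{pq}(n)$, and the compact form $\mathfrak c(n)$ of $\mathfrak{osp}(2|2n-2)$. We use the matrix realizations of \cite[\S4.2]{NY}.

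\begin{Thm}\label{compact}
Let $\fk$ be a compact simple Lie superalgebra with $\fk_1\ne\{0\}$.
\begin{itemize}
\item[(i)] Suppose $\fk$ is isomorphic neither to some $\su(m|1)$ nor to some $\mathfrak c(n)$. Then, for every unital supercommutative $A$, all irreducible integrable projective unitary representations of $A\ot\fk$ are finite dimensional and of evaluation type.
\item[(ii)] Suppose $\fk=\su(m|1)$, $m\ge2$, or $\fk=\mathfrak c(n)$, $n\ge2$. Then $\fk$ is not rigid. For suitable $h$ we have $\Gamma_\infty=\R_{\ge0}\rho_1$, where $\rho_1$ is half the sum of the positive odd roots. Every weight measure with infinitely many atoms or with $\Lambda^c\neq0$ gives an infinite dimensional representation.
\end{itemize}
\end{Thm}

\begin{proof}
(i) For $\mathfrak{pq}(n)$ we have $\ft_1\ne\{0\}$, so it is rigid by Lemma~\ref{gamma}(i). Otherwise $\fk$ is $\su(m|n)$ modulo its center, with $m\ge n\ge2$. Take for $\ft$ the preimage of the diagonal. For $j\le m<k$, the odd element $x=E_{jk}+iE_{kj}$ has $[x,x]=2i(E_{jj}+E_{kk})$. Roots vanish on the center and are differences of two diagonal entries. As $m,n\ge2$, every root takes both signs on these squares. So no root lies in $\Gamma$, and $\fk$ is rigid by Lemma~\ref{gamma}(iii).

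Unitary lowest weight modules of the compact semisimple Lie algebra $[\fk_0,\fk_0]$ are finite dimensional. By the Poincar\'e--Birkhoff--Witt theorem, so are those of $\fl$. Now apply Corollary~\ref{dich}.

(ii) Here $H^2(\fk)=\{0\}$, the center of $\fk_0$ is a line, and the central component of $[x,x]$ is a definite form on $\fk_1$ \cite[\S4.2, Rem.~4.8(iii)]{NY}. So $\fl=\fk$. By averaging, the center of $\fk_0$ meets the interior of $\sC$, and we choose $h$ close to such a point. In suitable coordinates the positive odd roots $\beta$ are
\[
\epsilon-\delta_j\ \ (1\le j\le m),\qquad\text{respectively}\qquad\epsilon\pm\delta_j\ \ (1\le j\le n-1).
\]
The invariant form is diagonal, with $(\epsilon,\epsilon)=1=-(\delta_j,\delta_j)$. Let $\rho_0$ be half the sum of the positive even roots, and put $k=(m-1)/2$, respectively $k=n-1$. For each $\beta$ we then have $(\rho_1,\beta)=k$ and $|(\rho_0,\beta)|\le k$.

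The functional $\rho_1$ extends to a character of $\fk_0$ that is positive on all non-zero odd squares. Consider the Kac module induced from the character $it\rho_1$ of $\fk_0$, with $\fl_1^-$ acting by zero. Its underlying space is the exterior algebra of $\fl_1^+$. In degree $j$ its invariant hermitian form is a polynomial in $t$ of degree $j$ with positive definite leading coefficient.

By Kac's criterion \cite{K2}, stated for lowest weights, this module is irreducible if $(t\rho_1-\rho_0+\rho_1,\beta)\ne0$ for all $\beta$. For $t>0$ this number is at least $tk>0$. So the form is non-degenerate for all $t>0$ and positive definite for large $t$. It is therefore positive definite for all $t>0$, that is, $\rho_1\in\Gamma_\infty$.

Conversely, by integrality, elements of $\Gamma_\infty$ vanish on $\ft\cap[\fk_0,\fk_0]$. They are thus non-negative multiples of $\rho_1$.

For the last assertion, let $W_\Lambda=\C v$ and take infinitely many disjoint sets $S_j$ with $\Lambda(S_j)\ne0$. Then the spaces $(1_{S_j}\fl^+)v$ are non-zero and mutually orthogonal.
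\end{proof}

Many non-compact algebras, such as $\mathfrak{psu}(2,2|4)$, are rigid as well.

\begin{Pro}
If $\fk_0$ has a simple ideal $\mathfrak s$ of real rank at least $2$, then $\fk$ is rigid.
\end{Pro}

\begin{proof}
Lift $\mathfrak s$ to an ideal of $\fl_0$. By the classification of unitary highest weight modules \cite{EHW}, $0$ is isolated among the unitary lowest weights of $\mathfrak s$. So $\mathfrak sv=0$ for any lowest weight vector $v$ of sufficiently small weight $\lambda\in\Gamma$.

Take $0\ne d\in\mathfrak s$ acting on $\fl$ diagonalizably over $\R$. If $[d,x]=cx$ with $c\ne0$, then $d(xv)=c\,xv$. As $d$ acts by a skew-symmetric operator, $xv=0$. These $x$ generate a non-central ideal, hence all of $\fl$. So $\lambda=0$.
\end{proof}

\appendix
\section{Two lemmas on symmetric operators}

For a selfadjoint operator $T$, let $\sD^\infty(T)$ be the intersection of the domains of its powers, with its Fr\'echet topology.

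\begin{lem}\label{core}
{\rm(i)} Let $T$ be selfadjoint. A subspace of $\sD^\infty(T)$ that is dense in $\sH$ and invariant under $e^{i\R T}$ is a core for every power of $T$.

{\rm(ii)} If $T\in\End(\sD)$ is symmetric and every vector of $\sD$ is analytic for $T$, then all powers of $T$ are essentially selfadjoint.
\end{lem}

\begin{proof}
Part (i) is Poulsen's theorem \cite{Po}. In (ii), $\overline T$ is selfadjoint by Nelson's theorem. For $u\in\sD$ the orbit $t\mapsto e^{it\overline T}u$ is analytic in every graph norm, with Taylor coefficients at $0$ in $\sD$. By the Hahn--Banach theorem, the closure of $\sD$ in $\sD^\infty(\overline T)$ is invariant under $e^{i\R\overline T}$. Now apply (i).
\end{proof}

The second lemma is a form of the virial theorem.

\begin{lem}\label{comm}
Let $N,Z\in\End(\sD)$ be symmetric with $N\ge1$, $\pm Z\le CN$ and $[N,Z]=ic\mathbf 1$. Suppose that all powers of $N$ are essentially selfadjoint. Then $c=0$, and $Z=KN$ on $\sD$ for a bounded selfadjoint operator $K$ commuting with $e^{i\R\overline N}$.
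\end{lem}

\begin{proof}
Write $N$ also for its closure. The form of $Z$ extends to $z(u,v)=\la KN^{1/2}u,N^{1/2}v\ra$ with $K$ bounded and selfadjoint. The identity
\[
z(u,Nv)-z(Nu,v)=ic\la u,v\ra
\]
extends by density from $\sD$ to $\sD^\infty(N)$. So the bounded function $t\mapsto z(e^{itN}u,e^{itN}v)$ has constant derivative $c\la u,v\ra$. Hence $c=0$ and the function is constant. This says that $K$ commutes with $e^{itN}$, and then $Z=KN$ on $\sD$.
\end{proof}

\end{document}
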